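# The energy of magnetic edge states: a short proof by locality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fournais and Kachmar found the semiclassical asymptotics of the sum of the eigenvalues of the planar magnetic Neumann Laplacian up to the lowest Landau level. We give a short, self-contained proof for variable magnetic fields, in interior and exterior domains. It rests on two facts: the density of low-energy states is at most $C/h$, and consequently the energy density is a local quantity. One comparison lemma gives both the upper and the lower bound. The proof yields the remainder $O(h^{2/3})$, and also the second theorem of Fournais and Kachmar, on the onset of bulk states.

## 1. Introduction

### Results

Let $\Omega\subset\mathbb R^2$ be a bounded domain with $C^3$ boundary, or the exterior of one. Let $A\in C^2(\overline\Omega;\mathbb R^2)$ and $B=\operatorname{curl}A$, and assume that
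$$b:=\inf_{\Omega}B>0 .$$
Put $D=-ih\nabla-A$. The magnetic Neumann Laplacian $P$ is the self-adjoint operator associated with the form
$$q(u)=\int|Du|^2\,dx\qquad\text{on }\{u\in L^2: Du\in L^2\}.$$
Let $\mu_1(\xi)<\mu_2(\xi)<\cdots$ be the eigenvalues of $L_\xi=-\partial_\tau^2+(\tau-\xi)^2$ on $(0,\infty)$, with the Neumann condition at $0$. Set
$$F_\lambda(\beta)=\frac{\beta^{3/2}}{2\pi}\int_{\mathbb R}\Big(\frac\lambda\beta-\mu_1(\xi)\Big)_+d\xi .$$

**Theorem 1.** *Let $0<\lambda\le b$. For every $h>0$, the spectrum of $P$ below $\lambda h$ is discrete and $\operatorname{tr}(\lambda h-P)_+$ is finite. As $h\to0$, uniformly in $\lambda$,*
$$\operatorname{tr}(\lambda h-P)_+=h^{1/2}\int_{\partial\Omega}F_\lambda(B(x))\,ds(x)+O(h^{2/3}).$$

**Theorem 2.** *Let $\Omega$ be bounded, $B\equiv b$ and $a\in\mathbb R$. As $h\to0$,*
$$\operatorname{tr}(bh+ah^{3/2}-P)_+=h^{1/2}\Big(|\partial\Omega|\,F_b(b)+\frac{b|\Omega|}{2\pi}\,a_+\Big)+O(h^{2/3}).$$

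Theorem 1 with $\lambda=b$ contains the main theorem of Fournais and Kachmar [FK, Theorem 1.1]. Theorem 2 contains [FK, Theorem 1.4].

### Previous work

Frank [F] found the asymptotic number of eigenvalues below $\lambda h$ for fixed $\lambda<b$. This number is $O(h^{-1/2})$. The endpoint $\lambda=b$ is different. For a constant field, the number is then of order $h^{-1}$ in a bounded domain [FFGKS], and infinite in an exterior domain (see [KN, §1]).

Fournais and Kachmar [FK] reached the endpoint by studying the energy. They stated both theorems with remainder $o(h^{1/2})$, for bounded $B$ with $b>(\inf\mu_1)\inf_{\partial\Omega}B$. In the harder direction, their proof gives an error $O(h^{9/16})$. Kachmar and Nasrallah [KN] treated Robin conditions and dropped the hypothesis involving $\inf\mu_1$. They use the same method, based on boundary coherent states and Lieb–Thirring inequalities. There are also extensions to corners [KK] and to three dimensions [N]. I know of no earlier proof of the endpoint result that is simpler than the one in [FK].

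### What is new

The contribution is the proof and, to my knowledge, the remainder $O(h^{2/3})$.

| Task | In [FK] | Here |
|---|---|---|
| Localization errors | Erdős–Solovej magnetic Lieb–Thirring inequality; an eigenvalue bound on a cylinder; borrowed kinetic energy | Density bound (Lemma 1) |
| Upper and lower bounds | Separate arguments, one using boundary coherent states | One symmetric comparison (Lemma 2) |
| Discreteness and summability | Persson's lemma; Lieb–Thirring inequality | One cutoff (Lemma 3) |
| Variable field | Approximation of the vector potential, with errors | A chart making the field exactly constant |
| Information on $\mu_j$ | $\inf\mu_2>1$; decay of $1-\mu_1$ | Only $\mu_2\ge1$ |
| Auxiliary parameters | Four | One, $\delta=h^{1/3}$ |

Apart from basic calculus and spectral theory, the only result quoted is the Sobolev embedding $W^{1,1}(X)\subset L^2(X)$ for planar domains with the cone property [AF, Theorem 4.12].

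Several ideas are borrowed. Lemma 1 combines the truncation method of De Giorgi and Stampacchia with Nash's inequality. Inequality (4) comes from the IMS localization formula. Localized traces are compared with a half-space model by Frank and Geisinger [FG] for the Dirichlet Laplacian, and in [CFFH] for smooth functions of the magnetic Dirichlet Laplacian. Lemma 2 is a symmetric variational comparison in the spirit of [FG]. The chart in Section 5 is a Darboux chart for the form $B\,dx_1\wedge dx_2$.

## 2. The energy density

We treat three operators at once. The domain $X$ is either $\Omega$, with the given potential, or the half-plane $\{y_2>0\}$ or the plane, with the potential $(-\beta y_2,0)$ of a constant field $\beta\ge b$. In each case $D$, $q$ and $P$ are defined as above.

We assume $0<h\le1$ and $0<\lambda\le2b$. Constants $c,C>0$ depend only on $\Omega$ and the given potential on it. Norms without a subscript are $L^2$ norms. Put
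$$\Pi=\mathbf 1_{[0,\lambda h)}(P),\qquad K=(\lambda h-P)_+,\qquad Q(u)=q(u)-\lambda h\|u\|^2 .$$
Let $(u_j)$ be an orthonormal basis of the range of $\Pi$. The $u_j$ need not be eigenfunctions.

The Sobolev embedding applied to $w^2$ gives $\|w\|_4^2\le C\|w\|\,\|w\|_{H^1}$. Together with Hölder's inequality $\|w\|^3\le\|w\|_1\|w\|_4^2$, this gives Nash's inequality
$$\|w\|^2\le C\|w\|_1\|w\|_{H^1},\qquad w\in H^1(X)\cap L^1(X).\tag{1}$$

**Lemma 1 (density bound).** *Almost everywhere in $X$, $\ \sum_j|u_j|^2\le C/h$.*

*Proof.* It suffices to show that $\|u\|_\infty\le Ch^{-1/2}$ for every unit vector $u$ in the range of $\Pi$. Indeed, $\sum_{j\le N}|u_j(x)|^2$ is the supremum of $|\sum_{j\le N}\alpha_ju_j(x)|^2$ over a countable dense set of unit vectors $\alpha\in\mathbb C^N$.

Let $r=|u|$. Since $\operatorname{Im}(\bar uDu)=-hr\nabla r$, we have $h|\nabla r|\le|Du|$. For $k>0$ put
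$$w=(r-k)_+,\qquad \omega=(1-k/r)_+ .$$
Then $|\omega u|=w$ and $r\nabla\omega=(1-\omega)\nabla w$. Hence $D(\omega u)=\omega Du-ihu\nabla\omega$ belongs to $L^2$, and
$$\operatorname{Re}\big(\overline{D(\omega u)}\cdot Du\big)=\omega|Du|^2+(1-\omega)h^2|\nabla w|^2\ge h^2|\nabla w|^2 .$$
Integrating gives
$$h^2\|\nabla w\|^2\le\operatorname{Re}\langle\omega u,Pu\rangle\le\lambda h\|w\|.$$
Since $\|w\|\le1$, it follows that $\|w\|_{H^1}^2\le Ch^{-1}\|w\|$.

The function $m(k)=\|(r-k)_+\|^2\le1$ has derivative $m'(k)=-2\|w\|_1$, which is finite because $w\le r^2/k$. By (1),
$$m\le Ch^{-1/2}\,|m'|\,m^{1/4}.$$
Thus $(m^{1/4})'\le-c\,h^{1/2}$ as long as $m>0$. So $m(k)=0$ for $k>c^{-1}h^{-1/2}$, as required. ∎

Consequently, for every bounded real function $g$,
$$\operatorname{tr}(g\Pi g)=\|g\Pi\|_{\rm HS}^2=\sum_j\|gu_j\|^2\le\frac Ch\int g^2 .\tag{2}$$

Define the **energy density** by $e=\sum_k|K^{1/2}f_k|^2$, where $(f_k)$ is an orthonormal basis of $L^2(X)$. It is characterized by
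$$\int g^2e=\|K^{1/2}g\|_{\rm HS}^2=\operatorname{tr}(gKg)\tag{3}$$
for all bounded real $g$. In particular $\operatorname{tr}K=\int e$, whether or not this is finite. Since $0\le K\le\lambda h\Pi$, (2) shows that $0\le e\le C$ almost everywhere.

A **cutoff** is a real Lipschitz function on $X$ with bounded support. Supports are taken relative to $X$, and a cutoff need not vanish at $\partial X$. For a cutoff $\chi$ and $u$ in the domain of $P$, the Leibniz rule gives
$$q(\chi u)=\operatorname{Re}\langle\chi^2u,Pu\rangle+h^2\|u\nabla\chi\|^2 .$$
Since $(P-\lambda h)u_j=-Ku_j$, we obtain
$$Q(\chi u_j)=-\operatorname{Re}\langle\chi u_j,\chi Ku_j\rangle+h^2\|u_j\nabla\chi\|^2 .$$
By (2), the operators $\chi\Pi$ and $\chi K=\chi\Pi K$ are Hilbert–Schmidt. So the sum over $j$ converges absolutely, and
$$\sum_j\langle\chi u_j,\chi Ku_j\rangle=\operatorname{tr}(\Pi\chi\cdot\chi K)=\operatorname{tr}(\chi K\cdot\Pi\chi)=\int\chi^2e .$$
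Using (2) for the gradient term, we arrive at the basic inequality
$$\sum_jQ(\chi u_j)\le-\int\chi^2e+Ch\int|\nabla\chi|^2 .\tag{4}$$

## 3. The energy density is local

Consider two of our operators, on $X$ and $\tilde X$, with the same $h$ and $\lambda$. Objects belonging to the second carry a tilde. We regard vector potentials as one-forms.

**Lemma 2 (locality).** *Let $\Phi:U\to\tilde U$ be a $C^1$ diffeomorphism between open subsets of $X$ and $\tilde X$. Suppose that, for some $\eta\in[0,1]$ and some real $\varphi\in C^1(U)$,*
$$\|\Phi'\|\le 1+\eta,\qquad\|(\Phi')^{-1}\|\le1+\eta,\qquad A=\Phi^*\tilde A+d\varphi\qquad\text{on }U,$$
*where the matrix norms are operator norms. Let $\chi$ and $\tilde\chi$ be cutoffs supported in $U$ and $\tilde U$, with $\chi=\tilde\chi\circ\Phi$ on $U$. Then*
$$\Big|\int\chi^2e-\int\tilde\chi^2\tilde e\,\Big|\le C\int\big(h|\nabla\chi|^2+\eta\chi^2\big).$$

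*Proof.* Put $M=(1+\eta)^4$. Define $T:L^2(X)\to L^2(\tilde X)$ by $(Tf)\circ\Phi=e^{-i\varphi/h}f$ on $U$, and $Tf=0$ outside $\tilde U$. Since $|\det\Phi'|$ lies between $(1+\eta)^{-2}$ and $(1+\eta)^2$, we have $\|T\|^2\le M$. Also $T\chi=\tilde\chi T$.

Let $f=\chi u_j$. The function $Tf$ is locally $H^1$ in $\tilde U$ and vanishes outside $\operatorname{supp}\tilde\chi\subset\tilde U$. Hence it is locally $H^1$ in $\tilde X$. By the chain rule,
$$Df=e^{i\varphi/h}\,(\Phi')^{\mathsf T}\,(\tilde DTf)\circ\Phi\qquad\text{on }U .$$
So $Tf$ is in the domain of $\tilde q$, with $\tilde q(Tf)\le Mq(f)$ and $\|Tf\|^2\ge M^{-1}\|f\|^2$. Since $\tilde P-\lambda h\ge-\tilde K$, it follows that
$$-\|\tilde K^{1/2}\tilde\chi Tu_j\|^2\le\tilde Q(T\chi u_j)\le M\,Q(\chi u_j)+(M-M^{-1})\lambda h\|\chi u_j\|^2 .$$

Now sum over $j$. On the left, (3) gives
$$\sum_j\|\tilde K^{1/2}\tilde\chi Tu_j\|^2\le\|\tilde K^{1/2}\tilde\chi\|_{\rm HS}^2\,\|T\|^2\le M\int\tilde\chi^2\tilde e .$$
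On the right, use (4), (2) and $M-M^{-1}\le C\eta$. After dividing by $M$, we get
$$\int\chi^2e-\int\tilde\chi^2\tilde e\le C\int\big(h|\nabla\chi|^2+\eta\chi^2\big).$$
The hypotheses are symmetric in the two operators. Exchanging them changes the last integral by a factor of at most $M\le16$. This gives the opposite inequality. ∎

## 4. The half-plane, and the energy away from the boundary

Consider the half-plane with field $\beta$, and let $\lambda\le b\le\beta$. Put $\ell=(h/\beta)^{1/2}$. Dilation by $\ell$ and a Fourier transform in $y_1$ turn $P$ into $\int^\oplus h\beta L_\xi\,d\xi$.

Only the first band contributes to $K$, because $\mu_2(\xi)\ge1$. To see this, consider the functions in the form domain of $L_\xi$ that vanish at $0$. They form a subspace of codimension one. They extend by zero to the line, where the harmonic oscillator is at least $1$. The min–max principle gives the claim.

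Let $\phi_\xi$ be the positive normalized ground state of $L_\xi$, and put
$$v_\xi(y)=(2\pi)^{-1/2}\ell^{-1}e^{-i\xi y_1/\ell}\phi_\xi(y_2/\ell).$$
For $f\in L^2$ with bounded support, Plancherel's theorem gives
$$\|K^{1/2}f\|^2=h\int(\lambda-\beta\mu_1(\xi))_+|\langle v_\xi,f\rangle|^2\,d\xi .$$
Take $f=gf_k$, with $g$ of bounded support, and sum over $k$. By (3), the energy density depends only on $y_2$ and equals
$$e_\beta(y_2)=\frac\beta{2\pi}\int_{\mathbb R}(\lambda-\beta\mu_1(\xi))_+\,\phi_\xi(y_2/\ell)^2\,d\xi .\tag{5}$$
Hence
$$\int_0^\infty e_\beta(y_2)\,dy_2=h^{1/2}F_\lambda(\beta).\tag{6}$$

Write $d(x)=\operatorname{dist}(x,\partial X)$.

**Lemma 3 (tails).** *Let $\lambda\le b$ and $0<\delta\le1$. On $\Omega$ and on the half-plane, respectively,*
$$\int_{\{d>\delta\}}e\,dx\le\frac{Ch}\delta,\qquad\qquad\int_\delta^\infty e_\beta\,dy_2\le\frac{Ch}\delta .$$

*Proof.* Since $[D_1,D_2]=ihB$, every $f\in C_c^\infty(X)$ satisfies
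$$q(f)=\|(D_1+iD_2)f\|^2+h\int B|f|^2 .$$
By density, $Q(f)\ge0$ for all $f\in H^1$ with compact support in the open set $X$. Apply this to $f=\chi u_j$, where $R>0$ is large and
$$\chi=\min\big\{1,\ (2d/\delta-1)_+,\ (2-|x|/R)_+\big\}.$$
The left side of (4) is then nonnegative, so
$$\int_{\{d>\delta,\ |x|<R\}}e\le Ch\int|\nabla\chi|^2\le Ch\Big(\delta^{-2}\big|\{d<\delta,\ |x|<2R\}\big|+1\Big).$$
On $\Omega$, the area on the right is at most $C\delta$, and we let $R\to\infty$. On the half-plane, the area is at most $4R\delta$, while the left side is at least $R\int_\delta^{R/2}e_\beta$. We divide by $R$ and let $R\to\infty$. ∎

Since $e_\beta\le C$, this also shows that $F_\lambda(\beta)$ is finite.

## 5. Proof of Theorem 1

**Finiteness.** By Lemma 3 and the bound $e\le C$, we have $\operatorname{tr}K=\int_\Omega e<\infty$. In particular $K$ is compact, so the spectrum of $P$ below $\lambda h$ is discrete. For these two assertions, the case $h>1$ reduces to $h=1$ by writing $P=h^2(-i\nabla-A/h)^2$.

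From now on $h$ is small and $\delta=h^{1/3}$.

**A chart that makes the field constant.** Parametrize each component of $\partial\Omega$ by arc length, $s\mapsto\gamma(s)$. Choose the direction so that $\gamma'$ and the inward unit normal $n$ form a positively oriented frame. Near the boundary write $x=\gamma(s)+tn(s)$. Then $t=d(x)$ and
$$dx_1\wedge dx_2=J\,ds\wedge dt,\qquad J=1-t\kappa(s),$$
where $\kappa$ is the curvature.

Fix a boundary point $\gamma(\sigma)$ and put $\beta=B(\gamma(\sigma))$. On $U=\{|s-\sigma|<2\delta,\ 0<t<3\delta\}$, define $\Phi=(y_1,y_2)$ by
$$y_1=s-\sigma,\qquad y_2=\frac1\beta\int_0^t(BJ)(s,t')\,dt' .$$
The function $BJ$ is $C^1$. Therefore, uniformly in $\sigma$,
$$\partial_ty_2=BJ/\beta=1+O(\delta),\qquad\partial_sy_2=O(\delta).$$
In particular $y_2$ is strictly increasing in $t$. So $\Phi$ is a $C^1$ diffeomorphism onto the region
$$\tilde U=\{|y_1|<2\delta,\ 0<y_2<y_2(\sigma+y_1,3\delta)\}$$
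of the half-plane. In the orthonormal frame $(\gamma',n)$, its derivative is $I+O(\delta)$.

The half-plane potential $\tilde A=-\beta y_2\,dy_1$ pulls back to the $C^1$ form $-\beta y_2\,ds$, and
$$d(-\beta y_2\,ds)=BJ\,ds\wedge dt=dA .$$
Since $U$ is simply connected, $A-\Phi^*\tilde A$ is exact. Thus Lemma 2 applies with $\eta=C\delta$.

**The energy near one boundary point.** Fix a real $\theta\in C_c^\infty(-1,1)$ with $\int\theta^2=1$, and let $\psi(t)=\min\{1,(2-t)_+\}$. Put
$$\chi_\sigma=\theta\Big(\frac{s-\sigma}\delta\Big)\psi\Big(\frac t\delta\Big)\ \text{ on }U,\qquad\tilde\chi=\chi_\sigma\circ\Phi^{-1}\ \text{ on }\tilde U,$$
and extend both by zero. These are cutoffs, with $\int|\nabla\chi_\sigma|^2\le C$ and $\int\chi_\sigma^2\le C\delta^2$. By Lemma 2,
$$\int\chi_\sigma^2\,e=\int\tilde\chi^2e_\beta+O(h+\delta^3).$$

We have $\tilde\chi(y)^2\le\theta(y_1/\delta)^2$, with equality for $y_2\le\delta/2$. Hence
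$$\delta\int_0^{\delta/2}e_\beta\le\int\tilde\chi^2e_\beta\le\delta\int_0^\infty e_\beta .$$
By Lemma 3, the two outer terms differ by $O(h)$. Using (6) and $\delta^3=h$, we obtain
$$\int\chi_\sigma^2\,e=\delta\,h^{1/2}F_\lambda\big(B(\gamma(\sigma))\big)+O(h),\tag{7}$$
uniformly in $\sigma$ and $\lambda$.

**Integration along the boundary.** For every $x\in\Omega$,
$$\int_{\partial\Omega}\chi_\sigma(x)^2\,d\sigma=\delta\,\psi(d(x)/\delta)^2 .$$
Integrating (7) over $\sigma$ and dividing by $\delta$ therefore gives
$$\int_\Omega\psi(d/\delta)^2e=h^{1/2}\int_{\partial\Omega}F_\lambda(B)\,ds+O(h/\delta).$$
By Lemma 3, the left side differs from $\int_\Omega e=\operatorname{tr}K$ by $O(h/\delta)$. Since $h/\delta=h^{2/3}$, the theorem is proved. ∎

## 6. Proof of Theorem 2

Constants may now depend on $a$. Let $\lambda=b+ah^{1/2}$, which lies in $(0,2b]$ for small $h$. Let $G$ be the energy density on $\Omega$ at level $\lambda$ minus the energy density at level $b$. Extend $G$ by zero to $\mathbb R^2$. By Theorem 1, it suffices to prove that
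$$\int G=|\Omega|\,G_0+O(h^{2/3}),\qquad G_0=\frac{b}{2\pi}\,a_+h^{1/2}.$$

The spectral theorem gives
$$\pm\big((\lambda h-P)_+-(bh-P)_+\big)\le|a|h^{3/2}\,\mathbf 1_{[0,2bh)}(P).$$
By (2) and (3), it follows that $|G|\le Ch^{1/2}$.

On the whole plane with field $b$, the fibre operators have eigenvalues $1,3,5,\dots$, so again only the first band contributes. Formula (5) therefore holds with $\mu_1\equiv1$ and $\phi_\xi(\tau)=\pi^{-1/4}e^{-(\tau-\xi)^2/2}$. The energy density of the plane is thus $G_0$ at level $\lambda$ and $0$ at level $b$.

Fix a real smooth function $\zeta$, compactly supported in the open unit disc, with $\int\zeta^2=1$. Put $r=h^{1/6}$ and $\chi_z(x)=r^{-1}\zeta((x-z)/r)$. Suppose that the disc of radius $r$ about $z$ lies in $\Omega$. On this disc, $A$ differs from the potential of the plane by an exact form. Lemma 2, applied at both levels with $\Phi=\mathrm{id}$ and $\eta=0$, gives
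$$\int\chi_z^2\,G=G_0+O(h/r^2).$$
The remaining centres $z$ whose discs meet $\Omega$ form a set of area $O(r)$. For them, $\int\chi_z^2G=O(h^{1/2})$. Since $\int\chi_z(x)^2dz=1$, integration over $z$ yields
$$\int G=|\Omega|\,G_0+O\big(h/r^2+rh^{1/2}\big)=|\Omega|\,G_0+O(h^{2/3}).\qquad∎$$
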